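\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Baire classification and submetrizability]{Baire classification of separately continuous functions, submetrizability and Namioka property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three results are obtained.

1. A completely regular space $X$ is submetrizable whenever the evaluation function on $X\times C_p(X)$ is Baire measurable. In particular, this holds if all separately continuous functions on all products $X\times Y$ are of the first Baire class. This removes the Lindel\"of assumption from a theorem of V.~Mykhaylyuk.

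2. There is a first countable, hereditarily Lindel\"of, completely regular space which has the latter property and is not quarter-stratifiable. This answers a question of T.~Banakh.

3. Every Souslin measurable separately continuous function on the product of a Baire space and a Lindel\"of $p$-space has the Namioka property.
\end{abstract}

\maketitle

\section{Introduction}

Pointwise limits of sequences of continuous real functions form the {\it first Baire class}. The {\it Baire measurable} functions form the smallest class which contains the continuous functions and is closed under pointwise limits of sequences. A real function belongs to the {\it first Lebesgue class} if preimages of open sets are $F_\sigma$-sets. A space is {\it submetrizable} if it carries a continuous metric, that is, if it admits a continuous bijection onto a metrizable space. Completely regular spaces and compact spaces are assumed to be Hausdorff.

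Following \cite{M}, we say that $X$ has the {\it $B$-property} (the {\it $L$-property}) if all separately continuous functions $X\times Y\to\mathbb R$, for all topological spaces $Y$, are of the first Baire (Lebesgue) class. The basic example of a separately continuous function is the {\it evaluation function}
$$
c_X:X\times C_p(X)\to\mathbb R,\qquad c_X(x,y)=y(x),
$$
where $C_p(X)$ is the subspace of $\mathbb R^X$ consisting of the continuous functions.

W.~Rudin \cite{R} proved that metrizable spaces have the $B$-property. T.~Banakh \cite{B} extended this theorem as follows. A space $X$ is {\it quarter-stratifiable} if there are open sets $g(n,z)$, where $n\in\mathbb N$ and $z\in X$, such that

$(i)$ $X=\bigcup_{z\in X}g(n,z)$ for each $n$;

$(ii)$ $z_n\to x$ whenever $x\in g(n,z_n)$ for all $n$.

\noindent It is {\it metrically quarter-stratifiable} if these sets can be taken open in one weaker metrizable topology. All metrically quarter-stratifiable spaces have the $B$-property \cite[Theorem 6.2]{B}.

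Much less is known in the converse direction. A theorem of G.~Vera \cite{V} implies that compact subspaces of completely regular spaces with the $B$-property are metrizable (see \cite[Section 1]{M}; a direct argument for compact spaces appears in the proof of \cite[Theorem 5.3]{O}). V.~Mykhaylyuk showed that points of such spaces are $G_\delta$-sets \cite[Proposition 2.5]{M}. He also proved the next theorem, which is the strongest result of this kind known to us.

\begin{theorem}[{\cite[Theorem 4.2]{M}}]\label{th:old1}
Every Lindel\"of subspace of a completely regular space with the $B$-property admits a continuous bijection onto a separable metrizable space.
\end{theorem}

Two questions lie between this necessary condition and Banakh's sufficient one. The second of them is the part of \cite[Question 6.3]{B} which was left open in \cite{M}.

\begin{question}\label{q:1}
Is every completely regular space with the $B$-property submetrizable?
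\end{question}

\begin{question}\label{q:2}
Is every space with the $B$-property quarter-stratifiable?
\end{question}

Measurability also produces points of continuity. A function $f:X\times Y\to\mathbb R$ has the {\it Namioka property} if its set of points of joint continuity contains $A\times Y$ for some dense $G_\delta$-set $A\subseteq X$. The following result solved a problem from \cite{V}.

\begin{theorem}[{\cite[Theorem 5.3]{M}}]\label{th:old2}
A Baire measurable separately continuous function on the product of a Baire space and a compact space has the Namioka property.
\end{theorem}

On general spaces a function of the first Lebesgue class need not be Baire measurable, so one more question remains.

\begin{question}\label{q:3}
Does Theorem \ref{th:old2} hold for functions of the first Lebesgue class?
\end{question}

Our main result, Theorem \ref{th:main}, answers Question \ref{q:1} positively, assuming only that $c_X$ is Baire measurable. It follows from a characterization of submetrizable spaces (Theorem \ref{th:char}). The proof of Theorem \ref{th:old1} in \cite{M} finds countably many coordinates which serve all points of the subspace at once. We instead attach a countable set of coordinates to each point and show that these sets vary in a $\sigma$-locally finite way. Theorem \ref{th:example} answers Question \ref{q:2} negatively. Thus, for completely regular spaces,
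$$
\text{metrically quarter-stratifiable}\ \Longrightarrow\ B\text{-property}\ \Longrightarrow\ \text{submetrizable},
$$
and neither implication can be reversed. Finally, Theorem \ref{th:namioka} extends Theorem \ref{th:old2} to a wider class of functions and of spaces $Y$, and answers Question \ref{q:3} positively.

\section{Essential coordinates of continuous mappings}

Fix an enumeration $J_1,J_2,\dots$ of the nonempty bounded open intervals with rational endpoints. A {\it box} in $\mathbb R^T$ is a set $V=\prod_{t\in T}V(t)$ such that $V(t)\in\{\mathbb R,J_1,J_2,\dots\}$ for all $t$ and the set $\supp V=\{t:V(t)\ne\mathbb R\}$ is finite. It is an {\it $n$-box} if $|\supp V|\le n$ and $V(t)\in\{\mathbb R,J_1,\dots,J_n\}$ for all $t$. Boxes form a base of $\mathbb R^T$, and each box is an $n$-box for all large $n$. We write $V[t,J]$ for the box obtained from $V$ by replacing $V(t)$ with $J$.

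The first proposition is a simple form of Dow's lemma on endowments in Cohen forcing \cite{DTW}.

\begin{proposition}\label{p:boxes}
Let $\mathcal V$ be a family of boxes whose union is dense in $\mathbb R^T$, and let $n\in\mathbb N$. Then there is a finite family $\mathcal V_0\subseteq\mathcal V$ such that every $n$-box meets a member of $\mathcal V_0$.
\end{proposition}

\begin{proof}
Give the finite set $D=\{\mathbb R,J_1,\dots,J_n\}$ the discrete topology. The $n$-boxes are the points of $D^T$ with at most $n$ coordinates different from $\mathbb R$. They form a closed, hence compact, subspace. Whether an $n$-box $P$ meets a given box $V$ depends only on the coordinates $P(t)$ with $t\in\supp V$. So the sets $\{P:P\cap V\neq\emptyset\}$, $V\in\mathcal V$, are open in this compact space. They cover it by the density assumption, and we take a finite subcover.
\end{proof}

Now let $X$ be a topological space, $Y$ a dense subspace of $\mathbb R^T$, $(M,\rho)$ a metric space and $f:X\times Y\to M$ a continuous mapping. For $n\in\mathbb N$ and $t\in T$ let $G_{n,t}$ be the union of all open sets $U\subseteq X$ for which there are $n$-boxes $P,Q$ such that $P(s)=Q(s)$ for all $s\ne t$ and
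\begin{equation}\label{eq:ess}
\rho(f(u,y),f(u,z))>\frac1n\qquad\text{for all } u\in U,\ y\in P\cap Y,\ z\in Q\cap Y.
\end{equation}
We call
$$
S(x)=\{t\in T: x\in G_{n,t}\text{ for some }n\in\mathbb N\}
$$
the set of {\it essential coordinates} of $f$ at $x\in X$.

When $X$ is a single point, the next proposition reduces to Arkhangel'skii's factorization theorem for dense subspaces of $\mathbb R^T$ (see \cite{A}).

\begin{proposition}\label{p:ess}
In the above setting the following statements hold.

$(a)$ For each $n$ the indexed family $(G_{n,t}:t\in T)$ is locally finite in $X$. In particular, every set $S(x)$ is at most countable.

$(b)$ For all $x\in X$, $y\in Y$ and $\varepsilon>0$ there is a box $V\ni y$ such that $\supp V\subseteq S(x)$ and $\rho(f(x,z),f(x,y))\le\varepsilon$ for all $z\in V\cap Y$.
\end{proposition}

\begin{proof}
$(a)$ Fix $x\in X$. Let $\mathcal V$ consist of the boxes $V$ for which $x$ has an open neighborhood $U_V$ such that $f(U_V\times(V\cap Y))$ has diameter less than $1/n$. By continuity $\mathcal V$ covers $Y$. Take $\mathcal V_0$ from Proposition \ref{p:boxes} and put
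$$
U_0=\bigcap_{V\in\mathcal V_0}U_V,\qquad T_0=\bigcup_{V\in\mathcal V_0}\supp V.
$$
We show that $U_0\cap G_{n,t}=\emptyset$ for all $t$ outside the finite set $T_0$.

Suppose that $t\notin T_0$ and $u\in U_0\cap G_{n,t}$, and let $P,Q$ be $n$-boxes witnessing $u\in G_{n,t}$. Some $V\in\mathcal V_0$ meets $P$. Since $V(t)=\mathbb R$ and $P,Q$ agree off $t$, the box $V$ meets $Q$ as well. By density there are $y\in V\cap P\cap Y$ and $z\in V\cap Q\cap Y$. As $u\in U_V$, we have $\rho(f(u,y),f(u,z))<1/n$, contrary to \eqref{eq:ess}.

$(b)$ Put $g=f(x,\cdot)$, and let $C\subseteq M$ be the closed ball with center $g(y)$ and radius $\varepsilon$. Among the boxes $V\ni y$ with $g(V\cap Y)\subseteq C$ choose one with $|\supp V|$ least. Let $t\in\supp V$. We must show that $t\in S(x)$.

By minimality there is $z_0\in V[t,\mathbb R]\cap Y$ with $g(z_0)\notin C$. Let $3\delta>0$ be the distance from $g(z_0)$ to $C$. Continuity of $f$ at $(x,z_0)$ gives an open set $U_1\ni x$ and a box $Q_1\subseteq V[t,\mathbb R]$ such that
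$$
\rho(f(u,z),g(z_0))<\delta\qquad(u\in U_1,\ z\in Q_1\cap Y).
$$
The box $P_1=Q_1[t,V(t)]$ is contained in $V$. Pick $y_0\in P_1\cap Y$; then $g(y_0)\in C$. Continuity at $(x,y_0)$ gives an open set $U_2\ni x$ and a box $P\subseteq P_1$ such that
$$
\rho(f(u,y'),g(y_0))<\delta\qquad(u\in U_2,\ y'\in P\cap Y).
$$
The box $Q=P[t,Q_1(t)]$ is contained in $Q_1$ and agrees with $P$ off $t$. Since $\rho(g(y_0),g(z_0))\geq3\delta$, we obtain
$$
\rho(f(u,y'),f(u,z))>\delta\qquad(u\in U_1\cap U_2,\ y'\in P\cap Y,\ z\in Q\cap Y).
$$
Hence $x\in G_{n,t}$ as soon as $1/n\le\delta$ and both $P$ and $Q$ are $n$-boxes.
\end{proof}

\section{Submetrizability of spaces with the $B$-property}

In this section we apply Proposition \ref{p:ess} to the space $Y=C_p(X)$. Its coordinates are points of $X$, and this makes a transfinite induction possible. The next proposition provides the inductive step.

\begin{proposition}\label{p:pseudo}
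Let $X$ be a topological space, $(M,\rho)$ a metric space, $f:X\times C_p(X)\to M$ a continuous mapping and $d_1$ a continuous pseudometric on $X$. Then there are a continuous pseudometric $d$ on $X$ and a set $L\subseteq C_p(X)$ such that

$(a)$ if $d(a,b)=0$, then $d_1(a,b)=0$ and $f(a,y)=f(b,y)$ for all $y\in L$;

$(b)$ if $F\subseteq X$ is finite and $d$ is a metric on $F$, then every function $F\to\mathbb R$ extends to a member of $L$.
\end{proposition}

\begin{proof}
We may assume that $\rho\le1$. Given a continuous pseudometric $d_k$, put
$$
K_k=\{y\in[-k,k]^X: |y(a)-y(b)|\le k\,d_k(a,b)\text{ for all }a,b\in X\}.
$$
This set is closed in $[-k,k]^X$ and consists of continuous functions, so it is a compact subset of $C_p(X)$. Consider the pseudometric
$$
p_k(a,b)=\sup_{y\in K_k}\rho(f(a,y),f(b,y)).
$$
For $a\in X$ and $\varepsilon>0$ the open set $\{(b,y):\rho(f(a,y),f(b,y))<\varepsilon\}$ contains $\{a\}\times K_k$. Hence it contains $U\times K_k$ for some neighborhood $U$ of $a$. Thus $p_k$ is continuous, and we put $d_{k+1}=d_k+p_k$.

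Let
$$
d=\sum_{k=1}^\infty2^{-k}\min\{1,d_k\},\qquad L=\bigcup_{k=1}^\infty K_k.
$$
If $d(a,b)=0$, then all $d_k(a,b)$ and $p_k(a,b)$ vanish, which gives $(a)$.

In $(b)$ we may assume that $F\ne\emptyset$, since $0\in L$. The sequence $(d_k)$ is nondecreasing, so some $d_{k_0}$ is a metric on $F$. Given $\varphi:F\to\mathbb R$, take $k\geq k_0$ so large that $|\varphi|\le k$ and
$$
|\varphi(a)-\varphi(b)|\le k\,d_{k_0}(a,b)\le k\,d_k(a,b)\qquad(a,b\in F).
$$
McShane's formula
$$
y(x)=\min\Big\{k,\ \min_{a\in F}\big(\varphi(a)+k\,d_k(x,a)\big)\Big\}
$$
defines an extension $y\in K_k$ of $\varphi$.
\end{proof}

\begin{theorem}\label{th:char}
For a completely regular space $X$ the following conditions are equivalent:

$(i)$ $X$ is submetrizable;

$(ii)$ there are a metric space $(M,\rho)$ and a continuous mapping $f:X\times C_p(X)\to M$ whose sections $f(x,\cdot)$, $x\in X$, are pairwise distinct.
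\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. We use Rudin's approximations \cite{R}. Let $d$ be a continuous metric on $X$. For each $n$ take a locally finite partition of unity $(\varphi_{n,i}:i\in I_n)$ on $(X,d)$ such that the sets $\{\varphi_{n,i}>0\}$ are nonempty and have diameter at most $1/n$. Choose points $x_{n,i}$ in these sets. The functions
$$
f_n(x,y)=\sum_{i\in I_n}\varphi_{n,i}(x)\,y(x_{n,i})
$$
are continuous on $X\times C_p(X)$. If $a\ne b$ and $y=d(\cdot,b)$, then $f_n(a,y)\to d(a,b)>0$ and $f_n(b,y)\to0$. So the mapping $f=(f_n)_{n=1}^\infty$ into $\mathbb R^{\mathbb N}$ is as required.

$(ii)\Rightarrow(i)$. By complete regularity $C_p(X)$ is dense in $\mathbb R^X$. Section 2, with $T=X$, gives open sets $G_{n,t}\subseteq X$ and at most countable sets $S(x)\subseteq X$.

{\it Step 1: a chain of subsets.} Call $A\subseteq X$ {\it saturated} if $S(x)\subseteq A$ for all $x\in A$. Unions of saturated sets are saturated. Iterating $S$, we see that every point lies in an at most countable saturated set. Write $X=\bigcup_{\alpha<\kappa}C_\alpha$ with each $C_\alpha$ saturated and at most countable, and put
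$$
A_\alpha=\bigcup_{\beta<\alpha}C_\beta\quad(\alpha\le\kappa),\qquad R_\alpha=A_{\alpha+1}\setminus A_\alpha\quad(\alpha<\kappa).
$$
The sets $A_\alpha$ are saturated. The sets $R_\alpha$ are at most countable, are pairwise disjoint and cover $X$.

{\it Step 2: a first pseudometric.} Let $n\in\mathbb N$ and $t\in R_\alpha$. For every pair $(a,b)\in R_\alpha\times R_\alpha$ with $a\in G_{n,t}$ choose a continuous function $h:X\to[0,1]$ which equals $1$ at $a$, vanishes outside $G_{n,t}$, and vanishes at $b$ if $b\ne a$. Arrange these functions, together with the zero function, in a sequence $(h_{n,t,m})_{m=1}^\infty$, with repetitions allowed. Put
$$
d_1(a,b)=\sum_{n,m=1}^\infty2^{-n-m}\sup_{t\in X}|h_{n,t,m}(a)-h_{n,t,m}(b)|.
$$
By Proposition \ref{p:ess}$(a)$, each supremum is, locally on $X^2$, a maximum of finitely many continuous functions. Hence $d_1$ is a continuous pseudometric. We claim that for every $\alpha<\kappa$
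\begin{equation}\label{eq:down}
a,b\in A_{\alpha+1},\quad a\ne b,\quad d_1(a,b)=0\quad\Longrightarrow\quad S(a)\cup S(b)\subseteq A_\alpha.
\end{equation}

Suppose not. By symmetry we may assume that there is $t\in S(a)\setminus A_\alpha$. Choose $n$ with $a\in G_{n,t}$. Since $A_{\alpha+1}$ is saturated, $t\in R_\alpha$. Since $A_\alpha$ is saturated and $t\notin A_\alpha$, we have $G_{n,t}\cap A_\alpha=\emptyset$. In particular, $a\in R_\alpha$. If $b\in R_\alpha$, take the function $h_{n,t,m}$ chosen for the pair $(a,b)$. If $b\in A_\alpha$, take the one chosen for $(a,a)$. In both cases it equals $1$ at $a$ and $0$ at $b$. So $d_1(a,b)>0$, a contradiction which proves \eqref{eq:down}.

{\it Step 3: induction.} Apply Proposition \ref{p:pseudo} to $f$ and $d_1$ to get $d$ and $L$. We prove by induction on $\alpha\le\kappa$ that this fixed pseudometric $d$ is a metric on $A_\alpha$. The case $\alpha=0$ and the limit steps are trivial.

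Let $d$ be a metric on $A_\alpha$, and suppose that $d(a,b)=0$ for some distinct $a,b\in A_{\alpha+1}$. Then $d_1(a,b)=0$, so $S(a)\cup S(b)\subseteq A_\alpha$ by \eqref{eq:down}. Take $y\in C_p(X)$ and $\varepsilon>0$. Proposition \ref{p:ess}$(b)$, applied at $a$ and at $b$, gives a finite set $F\subseteq A_\alpha$ such that
$$
\rho(f(a,z),f(a,y))\le\varepsilon\quad\text{and}\quad\rho(f(b,z),f(b,y))\le\varepsilon
$$
for all $z\in C_p(X)$ with $z|_F=y|_F$. As $d$ is a metric on $F$, there is such a function $z$ in $L$. For it $f(a,z)=f(b,z)$, and therefore $\rho(f(a,y),f(b,y))\le2\varepsilon$. Since $y$ and $\varepsilon$ are arbitrary, $f(a,\cdot)=f(b,\cdot)$, contrary to $(ii)$.

Thus $d$ is a continuous metric on $A_\kappa=X$.
\end{proof}

We can now answer Question \ref{q:1}.

\begin{theorem}\label{th:main}
Let $X$ be a completely regular space whose evaluation function $c_X$ is Baire measurable. Then $X$ is submetrizable. In particular, every completely regular space with the $B$-property is submetrizable.
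\end{theorem}

\begin{proof}
Consider the real functions $g$ on $X\times C_p(X)$ which are constant on the fibers of some continuous mapping $X\times C_p(X)\to\mathbb R^{\mathbb N}$, depending on $g$. This class contains the continuous functions. It is closed under pointwise limits of sequences, because countably many such mappings can be combined into one. Hence it contains $c_X$.

Let $f$ be a corresponding mapping. If $f(a,\cdot)=f(b,\cdot)$, then $y(a)=y(b)$ for all $y\in C_p(X)$, and so $a=b$. It remains to apply Theorem \ref{th:char}.
\end{proof}

Part $(a)$ of the next corollary strengthens \cite[Proposition 2.5]{M}, and part $(b)$ contains Theorem \ref{th:old1}.

\begin{corollary}
Let $X$ be a completely regular space with Baire measurable $c_X$. Then

$(a)$ the diagonal of $X^2$ is the zero set of a continuous function;

$(b)$ every subspace of $X$ which is Lindel\"of or satisfies the countable chain condition admits a continuous bijection onto a separable metrizable space;

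$(c)$ every pseudocompact subspace of $X$ is compact and metrizable.
\end{corollary}

\begin{proof}
Let $d$ be a continuous metric on $X$. Its zero set is the diagonal. Both properties in $(b)$ pass to continuous images and imply separability for metric spaces.

For $(c)$, let $Z\subseteq X$ be pseudocompact and let $U$ be a neighborhood of a point $a$ in $Z$. Take a continuous $u:Z\to[0,1]$ with $u(a)=1$ and $u=0$ off $U$. The positive continuous function $u+d(\cdot,a)$ is bounded away from zero on $Z$, so $U$ contains a $d$-ball of $Z$ about $a$. Thus $d$ generates the topology of $Z$. A pseudocompact metrizable space is compact.
\end{proof}

\begin{remark}\label{r:L}
The $B$-property cannot be replaced by the $L$-property in Theorem \ref{th:main}. Indeed, the nonmetrizable compact space $[0,1]^{[0,1]}$ has the $L$-property (\cite{M2}; see \cite[Remark 2.3]{M}). Its evaluation function is therefore of the first Lebesgue class without being Baire measurable.
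\end{remark}

\begin{remark}
Submetrizability does not imply the $B$-property. The real line with the points of a Bernstein set made isolated is completely regular, submetrizable, Lindel\"of and nonseparable \cite[Example 3.7]{B}. On the other hand, regular Lindel\"of spaces with the $B$-property are separable \cite[Theorem 6.2(6)]{B}.
\end{remark}

\section{The $B$-property and quarter-stratifiable spaces}

In a quarter-stratifiable space one selects a sequence converging to each point. For the $B$-property it is enough to select three sequences of which at least two converge, because the median of three values ignores one wrong value. The example below rests on this observation. Like the non-quarter-stratifiable ordered spaces of H.~Bennett and D.~Lutzer \cite{BL}, it is a relative of the Sorgenfrey line. Bernstein sets were used to rule out quarter-stratifiability in \cite[Example 3.7]{B}.

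\begin{theorem}\label{th:example}
There is a zero-dimensional, first countable, hereditarily Lindel\"of and hereditarily separable Hausdorff space which has the $B$-property and is not quarter-stratifiable.
\end{theorem}

\begin{proof}
Let $C=(\mathbb Z/5\mathbb Z)^{\mathbb N}$ with the product topology. For distinct $x,z\in C$ put
$$
\Delta(x,z)=\min\{k:x(k)\ne z(k)\},\qquad \delta(x,z)=(z-x)(\Delta(x,z))\in\{1,2,3,4\}.
$$
Note that $\delta(z,x)=-\delta(x,z)\ne\delta(x,z)$ in $\mathbb Z/5\mathbb Z$. By Bernstein's classical construction there is a partition $C=B_1\cup B_2\cup B_3\cup B_4$ such that each $B_i$ meets every uncountable compact subset of $C$. Then each $B_i$ meets every uncountable Borel set, since such a set contains a Cantor set \cite[13.6]{K}.

For $x\in B_i$ and $k\in\mathbb N$ put
$$
N_k(x)=\{x\}\cup\{z\in C\setminus\{x\}:\Delta(x,z)\ge k,\ \delta(x,z)\ne i\}.
$$
The functions $\Delta(x,\cdot)$ and $\delta(x,\cdot)$ are locally constant on $C\setminus\{x\}$. Hence $N_k(x)\setminus\{x\}$ and $C\setminus N_k(x)$ are open in $C$. Moreover, every neighborhood of $x$ in $C$ contains some $N_k(x)$. It follows that the decreasing sequences $(N_k(x))_{k=1}^\infty$ are clopen neighborhood bases of a topology finer than that of $C$. Let $X$ be the resulting space. It is Hausdorff, zero-dimensional and first countable.

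{\it Hereditary properties.} We show that for every family $\mathcal G$ of open subsets of $X$
\begin{equation}\label{eq:count}
\text{the set }\ \bigcup_{G\in\mathcal G}G\setminus\bigcup_{G\in\mathcal G}\Int_C G\ \text{ is at most countable.}
\end{equation}
Otherwise there are $i$, $k$ and uncountably many points $x\in B_i$ of this set for which $N_k(x)$ lies in a member of $\mathcal G$. Two of them, $x$ and $z$, satisfy $\Delta(x,z)\geq k$. Interchanging them if necessary, we have $\delta(x,z)\ne i$. Then $z\in N_k(x)\setminus\{x\}\subseteq\Int_C G$ for some $G\in\mathcal G$, a contradiction.

Since $C$ is second countable, \eqref{eq:count} shows that $X$ is hereditarily Lindel\"of. Now let $A$ be a subspace of $X$, and let $D\subseteq A$ be an at most countable set which is dense in $A$ for the topology of $C$. The sets $N_k(x)\setminus\{x\}$ are open in $C$, so the closure of $D$ in $X$ contains all nonisolated points of $A$. The isolated points of $A$ form a discrete Lindel\"of space, which is at most countable. Hence $A$ is separable.

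{\it The $B$-property.} For $n\in\mathbb N$ and $j\in\{1,2,3\}$ define a locally constant mapping $p_{n,j}:X\to X$ by
$$
p_{n,j}(x)=(x(1),\dots,x(n-1),x(n)+j,0,0,\dots).
$$
We have $\Delta(x,p_{n,j}(x))=n$ and $\delta(x,p_{n,j}(x))=j$. So $p_{n,j}(x)\to x$ in $X$ whenever $x\notin B_j$. For each $x$ this holds for at least two of the three values of $j$.

Let $Y$ be any space and let $f:X\times Y\to\mathbb R$ be separately continuous. Let $f_n(x,y)$ be the median of the numbers $f(p_{n,j}(x),y)$, $j=1,2,3$. These three functions of $(x,y)$ are jointly continuous, and hence so is $f_n$. The median of three numbers lies between any two of them. Therefore $f_n(x,y)\to f(x,y)$ at every point.

{\it Failure of quarter-stratifiability.} Suppose that the sets $g(n,z)$ witness quarter-stratifiability of $X$. By \eqref{eq:count} and second countability of $C$, for each $n$ there are points $z_{n,m}$, $m\in\mathbb N$, such that the sets $O_{n,m}=\Int_C g(n,z_{n,m})$ cover all but countably many points of $X$. So the set
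$$
E=\Big(\bigcap_{n}\bigcup_m O_{n,m}\Big)\setminus\{z_{n,m}:n,m\in\mathbb N\}
$$
has at most countable complement. For $x\in E$ put $s_n(x)=z_{n,m}$, where $m$ is least with $x\in O_{n,m}$. Then $s_n(x)\ne x$ and $x\in g(n,s_n(x))$, whence $s_n(x)\to x$ in $X$.

The functions $x\mapsto\delta(x,s_n(x))$ are Borel for the topology of $C$. Hence the sets
$$
E_i=\{x\in E:\delta(x,s_n(x))=i\text{ for infinitely many }n\},\qquad i=1,2,3,4,
$$
are Borel in $C$. They cover $E$, so some $E_i$ is uncountable and contains a point $x\in B_i$. For this point $s_n(x)\notin N_1(x)$ for infinitely many $n$, contrary to $s_n(x)\to x$.
\end{proof}

\section{Souslin measurable functions and Namioka property}

A subset of a topological space is a {\it Souslin set} if it has the form
$$
\bigcup_{\sigma\in\mathbb N^{\mathbb N}}\bigcap_{k=1}^\infty F_{\sigma|k},
$$
where the sets $F_s$, indexed by finite sequences of natural numbers, are closed. Passing to finite intersections, we can always assume that $F_{\sigma|k}$ decreases with $k$. The class of Souslin sets contains the closed sets and is stable under countable unions and countable intersections (see \cite[Section 25.C]{K}). A real function is {\it Souslin measurable} if preimages of open sets are Souslin sets.

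Functions of the first Lebesgue class are Souslin measurable. So are Baire measurable functions. Indeed, an open set $G\subseteq\mathbb R$ is a union of open sets $G_m$, $m\in\mathbb N$, with $\overline{G_m}\subseteq G$, and if $f_n\to f$ pointwise, then
$$
f^{-1}(G)=\bigcup_{m,k}\bigcap_{n\ge k}f_n^{-1}(G_m).
$$
By Remark \ref{r:L}, Souslin measurability is strictly weaker than Baire measurability, even for separately continuous functions.

A completely regular space is a {\it Lindel\"of $p$-space} if it admits a closed continuous mapping with compact fibers onto a separable metrizable space. All compact spaces and all separable metrizable spaces are of this kind. So the next theorem contains Theorem \ref{th:old2} and answers Question \ref{q:3}. For separable metrizable $Y$ the measurability assumption holds by Rudin's theorem, and the conclusion in that case is due to J.~Calbrix and J.-P.~Troallic \cite{CT}.

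\begin{theorem}\label{th:namioka}
Let $X$ be a Baire space, $Y$ a Lindel\"of $p$-space and $f:X\times Y\to\mathbb R$ a separately continuous Souslin measurable function. Then $f$ has the Namioka property.
\end{theorem}

\begin{proof}
Let $\pi$ be a closed continuous mapping with compact fibers of $Y$ onto a separable metrizable space. Let $\mathcal B$ consist of the preimages under $\pi$ of the members of a countable base. Since $\pi$ is closed, for every fiber $K$ of $\pi$ and every open $O\supseteq K$ there is $B\in\mathcal B$ with $K\subseteq B\subseteq O$.

Fix decreasing Souslin representations of the sets $\{f<r\}$ and $\{f>r\}$ for all rational $r$. Let $\mathcal F$ be the countable family of closed sets occurring in them. Enumerate $\mathcal F\times\mathcal F\times\mathcal B$ as $\{(F_n,H_n,B_n):n\in\mathbb N\}$.

{\it Step 1: the set $A$.} Call a nonempty open set $U\subseteq X$ {\it $n$-admissible} if there is a continuous function $h:Y\to\mathbb R$ such that for all $(u,y)\in U\times B_n$
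\begin{equation}\label{eq:adm}
(u,y)\in F_n\ \Rightarrow\ h(y)<0,\qquad (u,y)\in H_n\ \Rightarrow\ h(y)>0.
\end{equation}
Let $D_n$ be the union of all $n$-admissible sets, and let $\mathcal U_n$ be a maximal disjoint family of them. Nonempty open subsets of $n$-admissible sets are $n$-admissible. Hence the open set
$$
W_n=(X\setminus\overline{D_n})\cup\bigcup\mathcal U_n
$$
is dense in $X$. For each $U\in\mathcal U_n$ fix one function $h$ satisfying \eqref{eq:adm} and put $h_n^x=h$ for all $x\in U$. Put $h_n^x=0$ for $x\notin\overline{D_n}$. The assignment $x\mapsto h_n^x$ is locally constant on $W_n$.

Let $P$ be a polynomial in $k$ variables with rational coefficients, $B\in\mathcal B$ and $m\in\mathbb N$. Denote by $E(P,B,m)$ the set of all $x\in W_1\cap\dots\cap W_k$ such that
$$
|f(x,y)-P(h_1^x(y),\dots,h_k^x(y))|\le\frac1m\qquad\text{for all }y\in B.
$$
Since $f$ is continuous in the first variable, this set is closed in the open set $W_1\cap\dots\cap W_k$. So $E(P,B,m)\setminus\Int E(P,B,m)$ is nowhere dense in $X$. There are countably many triples $(P,B,m)$ and $X$ is Baire. Hence there is a dense $G_\delta$-set $A\subseteq\bigcap_nW_n$ which misses all these nowhere dense sets.

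Fix $x\in A$ and $y_0\in Y$, and let $K$ be the fiber of $\pi$ containing $y_0$. We prove that $f$ is continuous at $(x,y_0)$.

{\it Step 2: separation on $K$.} Let $y',y''\in K$ and $f(x,y')<f(x,y'')$. We claim that $h_n^x(y')\ne h_n^x(y'')$ for some $n$.

Take a rational $r$ strictly between the two values. There are decreasing sequences $(F^k)$ and $(H^k)$ in $\mathcal F$ such that
$$
(x,y')\in\bigcap_kF^k\subseteq\{f<r\},\qquad(x,y'')\in\bigcap_kH^k\subseteq\{f>r\}.
$$
By compactness, for some $k$ the compact sets $\{y\in K:(x,y)\in F^k\}$ and $\{y\in K:(x,y)\in H^k\}$ are disjoint. Take a continuous $h:Y\to\mathbb R$ equal to $-1$ on the first of them and to $1$ on the second. The closed set
$$
\{(u,y)\in F^k:h(y)\ge0\}\cup\{(u,y)\in H^k:h(y)\le0\}
$$
misses $\{x\}\times K$. Since $K$ is compact, it misses $U\times B$ for some open $U\ni x$ and some $B\in\mathcal B$ containing $K$.

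Choose $n$ with $(F_n,H_n,B_n)=(F^k,H^k,B)$. Then $U$ is $n$-admissible, so $x\in D_n\cap W_n=\bigcup\mathcal U_n$. Now \eqref{eq:adm} gives $h_n^x(y')<0<h_n^x(y'')$, as claimed.

{\it Step 3: continuity.} By Step 2, the function $f(x,\cdot)|_K$ is constant on the fibers of the continuous mapping $\psi=(h_n^x|_K)_{n=1}^\infty:K\to\mathbb R^{\mathbb N}$. As $K$ is compact, $f(x,\cdot)|_K$ is the composition of $\psi$ with a continuous function on $\psi(K)$.

Let $m\in\mathbb N$. By the Stone--Weierstrass theorem there is a polynomial $P$ with rational coefficients such that the continuous function $q=P(h_1^x,\dots,h_k^x)$ on $Y$ satisfies $|f(x,y)-q(y)|<1/m$ for $y\in K$. This inequality persists on some $B\in\mathcal B$ containing $K$. Thus $x\in E(P,B,m)$, and so $x\in\Int E(P,B,m)$ by the choice of $A$.

Take a neighborhood $U\subseteq E(P,B,m)$ of $x$ such that $h_i^u=h_i^x$ for all $u\in U$ and $i\le k$. Then $|f(u,y)-q(y)|\le1/m$ on the neighborhood $U\times B$ of $(x,y_0)$. So the oscillation of $f$ at $(x,y_0)$ is at most $2/m$. Since $m$ is arbitrary, $f$ is continuous at $(x,y_0)$.
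\end{proof}

\begin{corollary}
Let $X$ be a Baire space and $Y$ a Lindel\"of $p$-space. If $X$ or $Y$ has the $L$-property, then every separately continuous function $X\times Y\to\mathbb R$ has the Namioka property.
\end{corollary}

\begin{remark}
Souslin measurability cannot be replaced by Borel measurability, even for compact $Y$. This is shown by M.~Talagrand's example \cite{T}, which we recall. Let $I$ be an uncountable discrete space and $Y=\beta I$. Let $X$ be the set of at most countable subsets of $I$, with basic open sets $[x,C]=\{u\in X:u\cap C=x\cap C\}$, where $x,C\in X$. Decreasing sequences of basic sets have nonempty intersection, so $X$ is a Baire space. It has no isolated points.

Let $f$ be the characteristic function of $G=\{(x,p)\in X\times Y:x\in p\}$. Each $f(x,\cdot)$ is continuous. The function $f(\cdot,p)$ is constant on the sets $[x,C]$ if $p$ contains some $C\in X$, and is zero otherwise. So $f$ is separately continuous. It is Borel, because $G=\bigcup_{x\in X}[x,x]\times\overline{x}$ is open, where $\overline{x}$ is the closure of $x$ in $\beta I$. If $f$ were continuous at all points of $\{x\}\times Y$, compactness would give $f(u,\cdot)=f(x,\cdot)$ for all $u$ near $x$, and $x$ would be isolated.
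\end{remark}

\begin{remark}
It is not enough to assume in Theorem \ref{th:namioka} that $Y$ is Lindel\"of. The space $C_p([0,1])$ has a countable network, and $c_{[0,1]}$ is of the first Baire class by Rudin's theorem. However, $c_{[0,1]}$ is unbounded on every nonempty open set.
\end{remark}

\end{document}
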